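# Strange nonchaotic dynamics of the perturbation angle on smooth tori of the forced Hénon map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the direction of a small perturbation of an analytic attracting torus of the cosine-forced Hénon map can move on a strange nonchaotic attractor. This holds for every Jacobian $0<b<1$, for every irrational frequency, and at arbitrarily small forcing amplitude. We construct parameter windows with tori of large period and find their limiting phase diagram in closed form. It contains zones of regular angle dynamics, a zone of irregular angle dynamics, and an adjoining line on which the torus is destroyed. For almost every frequency, including the golden mean, the strange regime occupies all but an exponentially small part of each compact subset of the irregular zone. At the tip of this zone the Harper equation is an exact scaling limit, and it gives the sharp threshold of irregularity. For small $b$ we obtain corresponding results for the primary torus.

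## I. Introduction

Strange nonchaotic attractors (SNAs) have been studied in quasiperiodically forced systems since the works of Herman [1] and of Grebogi, Ott, Pelikan and Yorke [2]. They can also occur in the linearized dynamics around an attractor that is itself smooth.

Jalnine and Osbaldestin [3] observed that the Lyapunov vectors of a smooth torus of the forced Hénon map can depend non-smoothly on the phase. Jalnine, Kuznetsov and Osbaldestin [4] then studied the angle of a small perturbation, for $b=0.3$ and the golden mean frequency. They found two-frequency motion, three-frequency motion and SNAs, and saw the last regime appear before the torus was destroyed. They also obtained the Harper equation by truncating the Fourier series of the torus. Haro and de la Llave [5] explored the related merging of invariant bundles. The findings of these works are numerical.

Rigorous results are available for prescribed linear cocycles and circle maps [1,6–8], including the Harper map [9]. For forced one-dimensional maps, the link between zeros of the derivative and loss of reducibility is discussed in Ref. [10]. In the Hénon map the cocycle is not prescribed. It is determined by the unknown torus, and for a given $b$ it contains no large parameter. We know of no earlier proof that the irregular regime occurs in this model.

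Here we give such a proof for all $0<b<1$ and all irrational frequencies. We also locate the regime, estimate its measure, compute its Lyapunov exponent and show that it precedes the destruction of the torus. The idea is to use tori of large period $n$, for which $b^{-n/2}$ is a large parameter.

Our construction is an explicit forced version of the rescaling near a homoclinic tangency [11]. It uses the square-root contraction of Ref. [12] and a reduction in the spirit of Lin's method [13]. The key estimate shows that the forcing survives this reduction at every frequency. For the linear problem we use complexification of the phase [1,6,14] and a direct estimate of spectral gaps. Related results on the size of quasiperiodic Schrödinger spectra were obtained by other methods in Ref. [15].

Section II states the results. In Sec. III we construct the windows, and in Sec. IV we analyse the angle dynamics. The Harper limit is derived in Sec. V, and the approach to destruction in Sec. VI.

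## II. The model and its phase diagram

The map is
$$x_{j+1}=a-x_j^2-by_j+\varepsilon\cos\vartheta_j,\qquad y_{j+1}=x_j,\qquad \vartheta_{j+1}=\vartheta_j+\alpha, \tag{1}$$
where $\alpha=2\pi\omega$, $\omega$ is irrational and $0<b<1$. Equivalently,
$$x_{j+1}+x_j^2+bx_{j-1}=f_j,\qquad f_j=a+\varepsilon\cos\vartheta_j. \tag{2}$$

As in Ref. [4], a torus $n\mathrm T$ consists of $n$ disjoint graphs over the phase circle, cyclically permuted by (1). Take the $(x,y)$-derivative of the $n$th iterate along one graph and divide it by
$$\delta=b^{n/2}.$$
The result is an $SL(2,\mathbb R)$ cocycle over the rotation by $\beta=n\alpha$. Its action on directions is the *angle map*. If $L\ge0$ is its Lyapunov exponent, the torus has exponents $\frac12\ln b\pm L/n$. We distinguish three regimes.

* **Two-frequency.** The cocycle is uniformly hyperbolic (UH). The angle map has an attracting invariant curve, which is analytic if the torus is.
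* **Three-frequency.** The angle map is analytically conjugate to a minimal translation of the 2-torus.
* **SNA.** $L>0$, but the cocycle is not UH.

The last name is justified as follows (cf. Refs. [1,9]). By the Oseledets theorem there is a measurable invariant graph which, for almost every phase, attracts all initial angles but one, with exponent $-2L$ per return. On no interval does it agree almost everywhere with a continuous function. Otherwise invariance would spread the continuity over the circle, and unique ergodicity would make the expansion uniform, so that the cocycle would be UH.

We write $\langle\cdot\rangle$ for the mean over the circle and $\|k\omega\|$ for the distance from $k\omega$ to $\mathbb Z$. One statement uses the condition
$$\ln(1/\|k\omega\|)=o(k), \tag{3}$$
which holds for all Diophantine $\omega$.

For all large $n$ we shall construct numbers $a_n\in[16/9,9]$ and exponentially small $\mu_n,\nu_n>0$. They define the window coordinates
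$$a=a_n+\mu_nA,\qquad \varepsilon=\nu_nE.$$
Let $\Delta$ be the triangle $E\ge0$, $A-E>-\frac14$, $A+E<\frac34$. **Each assertion below holds on any fixed compact subset of the region named, once $n$ is large enough.**

**Theorem 1.** *Fix any $b\in(0,1)$ and any irrational $\omega$. Let $n\to\infty$ along a sequence with $\|n\omega\|\to0$.*

*(a) In $\Delta$, the map (1) has an analytic attracting torus $n\mathrm T$.*

*(b) In $\Delta\cap\{|A|>E\}$, the angle dynamics is two-frequency.*

*(c) In $\Delta\cap\{|A|<E\}$, it is either an SNA or two-frequency. Every segment $E=\mathrm{const}$ longer than $8\delta$ contains SNA parameters. For fixed $\eta>0$, every path along which $A/E$ changes by at least $\eta$ contains uncountably many of them. At SNA parameters,*
$$L=\ln\frac E\delta-\Big\langle\ln\Big(\tfrac12+\sqrt{\tfrac14+A+E\cos\theta}\Big)\Big\rangle+o(1). \tag{4}$$

*(d) If (3) holds, then on each segment $E=\mathrm{const}$ in the region of (c), the parameters without an SNA have total length at most $\delta^{1-o(1)}$.*

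*(e) Along paths in $\{E\ge 0,\ |A|+E\le2\}$, the torus cannot be continued into the region $A-E<-\frac14$, even as a continuous family of continuous tori. In the region $A+E<0$, every such continuation has a UH cocycle.*

For example, fix $E\in(\frac18,\frac38)$ and decrease $A$. Up to errors $o(1)$, the angle dynamics is regular until $A=E$, SNAs occur from there down to $A=E-\frac14$, and at that value the torus is destroyed. The theorem applies to the values of $b$ and $\omega$ used in Ref. [4], with $n$ a large Fibonacci number.

The next result resolves the tip $A=E=0$ of the irregular zone.

**Theorem 2.** *Fix $b$ and $\omega$ as above and let $n\to\infty$ without restriction. Put $A=\delta A'$ and $E=\delta\lambda$. There is an analytic attracting torus $n\mathrm T$. After an analytic change of frame and a shift of phase, its cocycle converges on every strip $|\mathrm{Im}\,\theta|\le h$ to the Harper matrix*
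$$\begin{pmatrix}-2A'-2\lambda\cos\theta&-1\\1&0\end{pmatrix}. \tag{5}$$

*(a) For $\lambda>1$, the angle dynamics is an SNA or two-frequency. SNAs occur for uncountably many $A'\in[-\lambda-2,\lambda+2]$, and they have $L=\ln\lambda+o(1)$.*

*(b) For $0<\lambda<1$, there is no SNA. If $\omega$ is Diophantine, three-frequency dynamics occurs for uncountably many $A'$ in the same interval.*

For the primary torus, small $b$ takes the place of large $n$.

**Theorem 3.** *Fix an irrational $\omega$, put $n=1$ and $(A,E)=(a,\varepsilon)$, and let $b\to0$. Then Theorem 2 holds for the torus $\mathrm T$. Moreover, for each $\eta>0$ there is $\varepsilon_0>0$ with the following property. On compact subsets of $\{|a|\le(1-\eta)\varepsilon,\ 0<\varepsilon<\varepsilon_0\}$, for small $b$, there is an analytic attracting torus $\mathrm T$, and the first two assertions of Theorem 1(c) and the assertion of Theorem 1(d) hold.*

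## III. Parameter windows and the return recurrence

### A. Orbit segments

Set $\varepsilon=0$, $a=r^2$, $r_0=(4+2b)/3$ and $m=\frac23+b$. For $r\in[r_0,3]$, $t\in[0,b/2]$ and $n\ge8$, we solve (2) at the sites $0<j<n$ with $x_0=x_n=t$. We seek the solution in the box
$$
\begin{gathered}
r\le x_1\le r+1,\qquad -2r\le x_2\le-\sqrt3,\qquad -2r\le x_j\le-r\quad(3\le j\le n-3),\\
-2r\le x_{n-2}\le-m,\qquad r\le x_{n-1}\le r+b.
\end{gathered}
$$
Consider the map $x_j\mapsto\pm(r^2-x_{j+1}-bx_{j-1})^{1/2}$, with the signs prescribed by the box. Its radicands obey these bounds:

| site | lower bound | upper bound |
|---|---|---|
| $1$ | $r^2+\sqrt3-b^2/2\ge r^2$ | $r^2+2r$ |
| $2$ | $r^2+(1-b)r-b\ge(28+b-2b^2)/9\ge3$ | $r^2+2r$ |
| $3,\dots,n-3$ | $r^2$ | $r^2+2(1+b)r$ |
| $n-2$ | $(r-1)(r+b)\ge(4+13b+10b^2)/9\ge m^2$ | $r^2+2br$ |
| $n-1$ | $r^2-b/2+bm\ge r^2$ | $r^2+2br$ |

Since $2(1+b)\le3r$, the box is mapped into itself. All $|x_j|\ge m$, so the map contracts the maximum norm by the factor $(1+b)/(2m)\le\frac34$. Hence the box contains a unique solution, which depends continuously on $(t,r)$.

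The linearized matrix $(\mathcal Lu)_j=u_{j+1}+2x_ju_j+bu_{j-1}$, $0<j<n$, is diagonally dominant, and $\|\mathcal L^{-1}\|_\infty\le(2m-1-b)^{-1}\le3$. Now change the data $x_0,x_n,f_1,\dots,f_{n-1}$ by complex amounts of modulus at most $1/200$. The correction satisfies $z=\mathcal L^{-1}(e-z^2)$, where the square is taken componentwise and $\|e\|_\infty\le1/100$. This is a contraction on $\|z\|_\infty\le1/20$. Thus the segment is a bounded holomorphic function of its data, on a polydisc whose radius does not depend on $n$.

Join two segments with $x_{-n}=t_-$, $x_0=t$ and $x_n=t_+$. The remaining equation, at site $0$, is
$$G(t_-,t,t_+;f):=t^2+x_1+bx_{-1}-f_0=0.$$
Define weights by
$$w_0=1,\qquad w_{\pm n}=0,\qquad w_{j-1}+2x_jw_j+bw_{j+1}=0\quad(0<|j|<n).$$
Differentiate (2) once or twice, multiply by $w_j$ and sum over $|j|<n$. This gives
$$
\begin{gathered}
\partial_{f_j}G=-w_j,\qquad \partial_tG=2t+bw_1+w_{-1},\qquad \partial_t^2G=2\sum_j w_j(\partial_tx_j)^2,\\
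\partial_{t_+}G=w_{n-1}=1/D_+,\qquad \partial_{t_-}G=bw_{1-n}=b^n/D_-,
\end{gathered}\tag{6}
$$
where $D_\pm=\det(-\mathcal L)$ for the right and left segments.

### B. The weights

Take the real unforced segments with $t_-=t=t_+$.

For $j>0$, the ratios $\rho_j=w_j/w_{j-1}$ satisfy $\rho_j=-1/(2x_j+b\rho_{j+1})$ with $\rho_n=0$. Downward induction gives $|\rho_j|\le1/(2m-b)\le\frac34$, and $\rho_j$ has the sign opposite to that of $x_j$. For $2\le j\le n-3$ we have $2|x_j|-\frac34b\ge\frac83$, so $|\rho_j|\le\frac38$. Since $\rho_2>0$, we get $-1/(2r)\le w_1<0$. Exactly two ratios are negative, so $D_+\ge(4/3)^{n-1}$.

For $j<0$, the ratios $\rho_j=w_j/w_{j+1}$ satisfy $\rho_j=-b/(2x_j+\rho_{j-1})$ with $\rho_{-n}=0$. Induction gives $|\rho_j|\le b/(2m-\frac38)<\frac38$. Since $\rho_{-2}>0$, we get $-b/(2r)\le w_{-1}<0$.

Sum the two geometric series and use $r\ge1+b$. For large $n$,
$$\sum_{j\ne0}|w_j|\le\frac{4(1+b)}{5r}+o(1)\le\frac9{10}. \tag{7}$$
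Diagonal dominance also gives $|\partial_tx_j|\le1$. Therefore the quantities
$$Q=\tfrac12\partial_t^2G,\qquad M(\gamma)=\sum_jw_je^{ij\gamma}$$
satisfy
$$\tfrac1{10}\le Q\le2,\qquad \mathrm{Re}\,M(\gamma)\ge\tfrac1{10}\quad\text{for every real }\gamma. \tag{8}$$
The second bound is the reason why no forcing frequency has to be excluded.

### C. The centre of the window

Still with $t_-=t=t_+$, we solve $G=\partial_tG=0$ in the rectangle $[0,b/2]\times[r_0,3]$. Here $\partial_t$ acts on the middle argument only. The signs on the four sides are as follows.

* At $t=0$, we have $\partial_tG<0$.
* At $t=b/2$, we have $\partial_tG\ge b-b/r>0$.
* At $r=3$, we have $G\le\frac14+4+4-9<0$.
* At $r=r_0$, we have $G\ge x_1-r_0(r_0-b)>0$. Indeed, $x_1^2\ge r_0^2+\sqrt3-b^2/2\ge3.5+1.7b$, whereas $r_0^2(r_0-b)^2\le(16+4b)^2/81\le3.2+1.8b$.

The Poincaré–Miranda theorem gives a solution $(t_n,r_n)$. We set $a_n=r_n^2$ and call the resulting period-$n$ orbit the *central orbit*. From now on $Q$, $M$ and $D_*=D_\pm$ are evaluated on it.

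### D. Rescaling

Put
$$\kappa=\frac1{QD_*},\qquad \mu_n=\frac{Q\kappa^2}{M(0)},\qquad \nu_n=\frac{Q\kappa^2}{|M(\alpha)|},$$
$$x_{kn}=t_n+\kappa\xi_k,\qquad \theta=\vartheta_0+\arg M(\alpha),\qquad \Phi=\frac{G}{Q\kappa^2}.$$
Note that $\kappa\le10(3/4)^{n-1}$. Near the central orbit, (2) is equivalent to
$$\Phi(\xi_{k-1},\xi_k,\xi_{k+1},\theta+k\beta;A,E)=0. \tag{9}$$

Let the $\xi$'s, $A$, $E$ and $\mathrm{Im}\,\theta$ be bounded, with complex values allowed. The inner points of the segments then move by $O(\kappa)$. Since $\partial\ln D_\pm/\partial x_j=2(\mathcal L^{-1})_{jj}$ is bounded, $D_\pm/D_*=1+O(n\kappa)$. By (6), this controls the dependence of $G$ on $t_\pm$.

For $t_\pm=t_n$, Cauchy estimates on the polydisc of Sec. III A give
$$G=Q\kappa^2\xi^2-M(0)(a-a_n)-\varepsilon|M(\alpha)|\cos\theta+O(\kappa^3).$$
We have thus obtained three properties:
$$\Phi(\xi_-,\xi,\xi_+,\theta;A,E)=\xi_++\xi^2+\delta^2\xi_--A-E\cos\theta+O(n\kappa), \tag{10}$$
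$$\Phi=\partial_\xi\Phi=0\quad\text{when }\xi_-=\xi=\xi_+=A=E=0, \tag{11}$$
$$\partial_{\xi_+}\Phi=D_*/D_+,\qquad \partial_{\xi_-}\Phi=\delta^2D_*/D_-. \tag{12}$$
By Cauchy estimates, (10) may be differentiated.

In the setting of Theorem 3, Eq. (2) itself has the properties (9)–(12), with no error term and with $D_*/D_\pm$ replaced by $1$. The next two sections apply to both settings, and all limits are taken as $\delta\to0$.

## IV. The perturbation angle and a Jacobi operator

### A. The torus and its linearization

**Lemma 1.** *Let $X_\infty(\theta;A,E)$ be $2\pi$-periodic, holomorphic on a strip times a parameter domain, and real for real arguments. Suppose that $|2X_\infty|\le1-\eta$ and that*
$$X_\infty(\theta+\beta)+X_\infty(\theta)^2-A-E\cos\theta\to0$$
*uniformly. Then (9) has a holomorphic solution $\xi_k=X(\theta+k\beta)$ with $X-X_\infty\to0$ uniformly. For real parameters it defines an analytic attracting torus $n\mathrm T$.*

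*Proof.* By (10), the operator
$$X\mapsto X(\theta)-\Phi\big(X(\theta-2\beta),X(\theta-\beta),X(\theta),\theta-\beta\big)$$
has Lipschitz constant at most $1-\eta/2+o(1)$ on the ball of radius $\eta/4$ about $X_\infty$. It moves the centre by $o(1)$. It therefore has a unique fixed point there, which is real for real arguments.

By (12), the linearization of (9) along this solution is
$$p_ku_{k+1}+V_ku_k+\delta^2p_{k-1}u_{k-1}=0. \tag{13}$$
Here $p_k=p(\theta+k\beta)$ and $V_k=V(\theta+k\beta)$, with $p=D_*/D_+\to1$ and $V=\partial_\xi\Phi=2X+o(1)$. Since $|V|\le1-\eta/2$, all solutions of (13) decay exponentially, uniformly in $\theta$.

The pair $(u_0,u_{-1})$ is related to the tangent vector $(dx_0,dx_{-1})$ by an invertible analytic matrix, because $\partial x_{-1}/\partial t_-\ne0$. Hence the torus attracts. For large $n$, its $n$ graphs are disjoint because $|x_j|<0.6$ exactly when $n$ divides $j$. ∎

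Substituting $u_k=\delta^k\psi_k$ turns (13) into $H\psi=0$, where
$$(H\psi)_k=\delta(p_k\psi_{k+1}+p_{k-1}\psi_{k-1})+V_k\psi_k$$
is self-adjoint on $\ell^2(\mathbb Z)$. The vector $U_k=(\psi_k,\,p_{k-1}\psi_{k-1})$ evolves by
$$S(\theta)=\frac1{p}\begin{pmatrix}-V/\delta&-1\\p^2&0\end{pmatrix}.$$
The angle map is analytically conjugate to the projective action of $S$. We write $S_\ell$ for the $\ell$-step product and $L(y)$ for the exponent of $S(\cdot+iy)$.

We use the following known facts.

**(F1)** [16] The spectrum $\Sigma$ of $H$ does not depend on $\theta$. It is the support of the measure $dN$, where the integrated density of states $N(z)$ is continuous. The cocycle is UH if and only if $0\notin\Sigma$. The rotation number of the angle map, in units of $\pi$, equals $1-N(0)$ modulo $1$.

In particular, if the cocycle is UH and its stable direction has degree $d$ as a map into the projective line, then $N(0)\equiv-d\beta/2\pi \pmod 1$. Also, $N(0)$ is continuous in the parameters, since $H$ is norm-continuous in them.

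**(F2)** [14] The function $L(y)$ is even, convex and piecewise linear with integer slopes. If $L>0$, the cocycle is UH if and only if $L(y)$ is constant near $y=0$.

**(F3)** [17] If $L(y)$ is constant near $y=0$ and the rotation vector is Diophantine, the angle map is analytically conjugate to a translation.

### B. Complex phases

**Lemma 2.** *Suppose that on the line $\mathrm{Im}\,\theta=h>0$ the function $W=V/\delta$ has winding number $-1$, that $|W|\ge R\ge10$, and that $|p-1|\le\frac1{10}$. Then $L_*:=L(h)-h$ satisfies*
$$L_*=\langle\ln|W(\theta+ih)|\rangle-h+O(R^{-2}+\sup|p-1|).$$
*If $L_*>0$, then $L\ge L_*$, with equality whenever the cocycle is not UH. If $L_*<0$, then $L(y)$ is constant near $y=0$.*

*Proof.* On a thin strip around the line, the equation $\chi(\theta+\beta)=-p(\theta)^2/(W(\theta)+\chi(\theta))$ defines a contraction on holomorphic functions with $|\chi|\le2/R$. The direction $(1,\chi)$ is invariant. Its multiplier $-(W+\chi)/p$ has modulus greater than $1$ and winding number $-1$.

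Thus, for $y$ near $h$, $L(y)$ is the mean of $\ln|(W+\chi)/p|$ at height $y$. This gives the formula for $L_*$ and shows that $L'(h)=1$. Convexity gives $L\ge L_*$.

By (F2), the slope at $0+$ is $0$ or $1$, and slope $1$ forces $L=L_*$. If $L_*>0$ and the cocycle is not UH, the slope is $1$ by (F2). If $L_*<0$, the slope is $0$, since $L\ge0$. ∎

The same contraction, applied to continuous functions on the real circle, shows that the cocycle is UH whenever $|W|\ge10$ and $|p-1|\le\frac1{10}$ there.

### C. The size of the regular set

**Proposition.** *Suppose that $V\to V_\infty$ and $p\to1$ uniformly on a complex neighbourhood of $\{|\mathrm{Im}\,\theta|\le h\}\times K$, where $K$ is a compact set of real parameters. Assume that throughout $K$:*

* *$V_\infty$ has no zeros on $\mathrm{Im}\,\theta=h$ and has winding number $-1$ there;*
* *on the real circle, $V_\infty$ changes sign and $\partial_AV_\infty\ge1$.*

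*Then the following hold for small $\delta$.*

*(i) $L\ge\ln(1/\delta)+\langle\ln|V_\infty(\theta+ih)|\rangle-h+o(1)$, with equality if the cocycle is not UH.*

*(ii) Every interval of UH parameters on a segment $J\subset K$ with $E=\mathrm{const}$ has length at most $8\delta$.*

*(iii) Suppose in addition that, for each $\zeta>0$ and all sufficiently small $\delta$,*
$$\|k\beta/2\pi\|\ge\delta^{\zeta k}\quad\text{for all }k\ge1. \tag{14}$$
*Then the UH parameters in $J$ have total length at most $\delta^{1-o(1)}$.*

*Proof.* Part (i) follows from Lemma 2.

For (ii), note that $\partial_AH\ge\frac12$. Hence, for $s>0$,
$$N_{A+s}(0)\le N_A(-s/2)\le N_A(s/2)\le N_{A-s}(0).$$
If the outer terms agree, then $\Sigma_A$ misses $(-s/2,s/2)$. By (F1), $N_A(0)$ is constant on each component $I$ of the UH set in $J$. It follows that distinct components have distinct values of $N_A(0)$, and that
$$\mathrm{dist}(0,\Sigma)\ge|I|/4\quad\text{at the midpoint of }I. \tag{15}$$
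Choose $\theta$ with $V(\theta)=0$. The coordinate vector $e_0$ satisfies $\|He_0\|\le2\delta$, so $\mathrm{dist}(0,\Sigma)\le2\delta$. This proves (ii).

For (iii), let $q\ge1$ be an integer and suppose that $|I|\ge4\delta^{q+1}$. We work at the midpoint of $I$ and bound the degree $d$ of the stable direction. All constants and $o(1)$ terms below are independent of $q$.

*Step 1: Green's function.* Let $\psi^\pm$ be the solutions decaying at $\pm\infty$, normalized by $|\det(U_k^-,U_k^+)|=1$. For $i\le j$ we have $|H^{-1}(i,j)|=|\psi_i^-\psi_j^+|/\delta$. By (15), $|\psi_i^-\psi_j^+|\le\delta^{-q}$. The normalization then also bounds $\psi_i^-\psi_{i-1}^+$. Therefore
$$|U_i^-||U_j^+|\le B:=C\delta^{-q}\quad(i\le j),\qquad |U_i^-||U_i^+|\ge1.$$
Consequently, for $j=i+\ell\ge i$,
$$|U_j^+|\le B|U_i^+|, \tag{16}$$
$$\|S_\ell(\theta+i\beta)\|\le|U_i^+||U_j^-|+|U_i^-||U_j^+|\le B\frac{|U_i^+|}{|U_j^+|}+B. \tag{17}$$

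*Step 2: an arc of large products.* Take $\ell=4q$. By (i) and subadditivity, $\langle\ln\|S_\ell\|\rangle\ge\ell\ln(c/\delta)$. So some entry $F$ of $S_\ell$ has maximum modulus $F_*\ge\frac12(c/\delta)^\ell$ on the real circle.

On the strip, $|F|\le(C/\delta)^\ell$. The three-lines theorem gives $|F|\le C'F_*$ for $|\mathrm{Im}\,\theta|\le h/\ell$. By Cauchy's estimate, $|F|\ge F_*/2$ on a real arc $\Gamma$ of length $c'/\ell$. For small $\delta$, it follows that $\|S_\ell\|\ge3B^3$ on $\Gamma$.

*Step 3: uniform decay.* By Dirichlet's theorem, there is $1\le k\le Cq$ such that $k\beta$ is a rotation by less than $|\Gamma|$. By (14), it is a rotation by at least $\delta^{o(1)q}$. Every orbit therefore enters $\Gamma$ within $\delta^{-o(1)q}$ steps. Let $\tau$ be this bound plus $\ell$.

Apply (16) until the orbit enters $\Gamma$, then (17), and then (16) again. For every $\theta$ we get
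$$|U_\tau^+|\le\frac{B^3}{3B^3-B}\,|U_0^+|\le\tfrac12|U_0^+|. \tag{18}$$

*Step 4: the degree.* Let $s_{ij}$ be the entries of $S_\tau$, and set
$$Z=(s_{11}+is_{12})^2+(s_{21}+is_{22})^2.$$
For real $\theta$, the most expanded direction of $S_\tau$ has angle $\frac12\arg Z$, and $|Z|=\|S_\tau\|^2-\|S_\tau\|^{-2}$. By (18), $|Z|\ge1$, and the most expanded direction never coincides with the stable one. The two directions therefore have the same degree, so $d$ is the winding number of $Z$.

The function $y\mapsto\langle\ln|Z(\theta+iy)|\rangle$ is convex. At $y=0$ it is nonnegative and has slope $-d$. At $y=\pm h$ it is at most $C\tau\ln(1/\delta)$. Hence $|d|\le\delta^{-o(1)q}$.

*Step 5: summation.* The degree determines $N_A(0)$ modulo $1$, and distinct components have distinct values of $N_A(0)\in[0,1]$. Thus at most $\delta^{-o(1)q}$ components have length between $4\delta^{q+1}$ and $8\delta^q$. By (ii), these classes cover all components. Their total length is at most
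$$\sum_{q\ge1}8\delta^{q(1-o(1))}=\delta^{1-o(1)}.\qquad∎$$

Condition (3) implies (14) in both of our settings: for fixed $b$ and $n\to\infty$, and for $n=1$ and $b\to0$.

## V. The Harper equation as an exact limit

*Proof of Theorem 2.* Put $A=\delta A'$ and $E=\delta\lambda$, and apply Lemma 1 with $X_\infty=0$ on any fixed strip. By (11), the contraction moves the centre by $O(\delta)$, so $X=O(\delta)$. Taylor expansion using (10) and (11) gives
$$X(\theta+\beta)=A+E\cos\theta+o(\delta),\qquad V=2X+o(\delta).$$
Hence $W(\theta+\beta)\to2A'+2\lambda\cos\theta$, which proves convergence to (5). This limit is the Harper equation with coupling $\lambda$ and energy $-2A'$.

On the line $\mathrm{Im}\,\theta=h$, the limit of $W$ is $\lambda e^{-i\theta}(1+O(e^{-h}))$. For large $h$, Lemma 2 applies and gives $L_*=\ln\lambda+O(e^{-h})+o(1)$. We choose $h$ large first and then let $\delta\to0$.

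For $\lambda>1$ we obtain $L>0$, with $L=\ln\lambda+o(1)$ at all non-UH parameters. For $\lambda<1$, $L(y)$ is constant near $0$, and (F2) excludes an SNA.

The operator $H$ is positive at $A'=\lambda+2$ and negative at $A'=-\lambda-2$. So $N(0)$ takes every value in $[0,1]$ between these points. By (F1), only countably many values are compatible with UH. This completes (a).

If $\omega$ is Diophantine, so is $n\omega$. Almost every value of $N(0)$ then gives a Diophantine rotation vector, and (F3) completes (b). ∎

*Proof of Theorem 3.* The preceding proof applies without change. For the remaining assertions, take small complex $(a,\varepsilon)$ and solve
$$X_\infty(\theta+\alpha)=a+\varepsilon\cos\theta-X_\infty(\theta)^2$$
by contraction on $|\mathrm{Im}\,\theta|\le2$. For real $|a|\le\varepsilon$,
$$X_\infty=a+\varepsilon\cos(\theta-\alpha)+O(\varepsilon^2),\qquad \partial_aX_\infty=1+O(\varepsilon).$$
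Lemma 1 gives the torus. If $|a|\le(1-\eta)\varepsilon$ and $\varepsilon$ is small, then $V_\infty=2X_\infty$ satisfies the hypotheses of the Proposition with $h=1$. ∎

## VI. Angle dynamics on the way to torus destruction

We now prove Theorem 1. Here $\beta\to0$ modulo $2\pi$, so the return recurrence is forced slowly, although the original map is not.

*Parts (a) and (b).* Take
$$X_\infty=-\tfrac12+\sqrt{\tfrac14+A+E\cos\theta},\qquad\text{so that}\qquad X_\infty(1+X_\infty)=A+E\cos\theta. \tag{19}$$
On a compact subset of $\Delta$, this function extends holomorphically to a complex neighbourhood in all variables, with $|2X_\infty|\le1-\eta$ for some $\eta>0$. Since $\beta\to0$, Lemma 1 applies and proves (a).

If $|A|>E$, then $V_\infty=2X_\infty$ has no real zeros. So $|W|\to\infty$ uniformly on the real circle and the cocycle is UH. This proves (b).

*Parts (c) and (d).* Let $|A|<E$. By (19), $V_\infty$ changes sign, and
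$$\partial_AV_\infty=(\tfrac14+A+E\cos\theta)^{-1/2}>1.$$
For small $h>0$, the curve $A+E\cos(\theta+ih)$ is an ellipse that winds once clockwise around $0$. By Jensen's formula, the mean of its log-modulus is $\ln(E/2)+h$. The factor $1+X_\infty$ has positive real part. It therefore has winding number zero, and the mean of its log-modulus does not depend on $h$.

The Proposition applies. It gives the dichotomy in (c), the bound $8\delta$, formula (4) and part (d).

It remains to treat paths. The operator $H$ differs from multiplication by $V_\infty(\theta+k\beta)$ by $o(1)$ in norm. Hence $N(0)$ converges, uniformly on compact sets, to the fraction of the circle on which $V_\infty<0$:
$$N(0)\to\frac1\pi\arccos\frac AE.$$
Along a path on which $A/E$ changes by at least $\eta$, the continuous function $N(0)$ thus takes a whole interval of values. By (F1), all but countably many of them belong to non-UH parameters. These are SNA parameters, since $L>0$.

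*Part (e).* Call a two-sided real solution of (2) *confined* if $|\xi_k|\le3$ for all $k$ and all the other $x_j$ lie within $1/20$ of the central orbit. By the uniqueness in Sec. III A, a confined solution satisfies (9), and its other points lie within $O(\kappa)$ of the central orbit. For $|A|+E\le2$, Eq. (10) gives $\xi_k^2\le5+o(1)$.

Both defining inequalities therefore hold with a margin. Along a continuous family of tori, confinement of all orbits is then both an open and a closed condition. So every continuation of our torus consists of confined solutions.

Suppose that $A-E\le-\frac14-3\eta$. On an arc of length independent of $n$ we have $A+E\cos\theta\le-\frac14-2\eta$. Since $-\xi^2-\xi\le\frac14$, Eq. (10) gives
$$\xi_{k+1}\le\xi_k-\eta$$
while the phase is in this arc. The number of consecutive returns spent in the arc tends to infinity as $\beta\to0$. This contradicts $|\xi_k|\le3$, so no continuation exists.

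Finally, suppose that $A+E\le-2\eta$. Then (10) gives $\xi_k\le-\eta$ for all $k$ on any confined solution. Hence $|W|\ge\eta/\delta$, and the cocycle is UH. ∎

## VII. Conclusion

Irregular approach to a smooth attracting torus occurs in the cosine-forced Hénon map for every $0<b<1$ and every irrational frequency. In the windows constructed here it has a simple cause. The return map is almost one-dimensional, and SNAs appear once the torus crosses its critical point with an amplitude exceeding about $b^{n/2}$. Destruction requires rescaled parameters of order one, so the onset of irregularity lies at an exponentially smaller scale. In the limit, the irregular zone adjoins the destruction line for $\frac18<E<\frac12$. For $E<\frac18$, the angle dynamics is regular immediately before the torus is lost.

Two questions remain outside these results. The destruction threshold is located only up to $o(1)$ in the window coordinates, and we do not identify which of the routes described in Ref. [4], if any, operates in that last strip. Also, at $b=0.3$ our theorems concern tori of large period, and the evidence for the tori $\mathrm T$ and $2\mathrm T$ at that value remains numerical.
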